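\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\NA}{\mathbf{NA}}
\newcommand{\NRA}{\mathbf{NRA}}
\newcommand{\Ax}{\mathrm{A}}
\newcommand{\Hx}{\mathrm{H}}
\newcommand{\Nec}{\textnormal{\textsc{Nec}}}
\newcommand{\Ros}{\textnormal{\textsc{Ros}}}
\newcommand{\RosBox}{\textnormal{\textsc{Ros}}^{\Box}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\II}{\mathcal{I}}

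\title{The finite frame property of the pure logic of necessitation\\ with arbitrary sets of reduction axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study extensions of the pure logic of necessitation $\N$ by the schemata $\Box^n\varphi\to\Box^m\varphi$, where $(m,n)$ ranges over an arbitrary set $X\subseteq\Nat^2$. Kurahashi and Sato proved the finite frame property for a single schema and asked about the general case. For every $X$, we give finite axiomatizations of the logic of $X$-accessible $\N$-frames and of the logic of serial $X$-accessible $\N$-frames. We prove that both logics have countermodels of linear size and are coNP-complete. We also determine exactly when the axiomatizations proposed by Kurahashi and Sato are complete. Already for two schemata, the logic of the frames need not be axiomatizable by reduction axioms.
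\end{abstract}

\section{Introduction}

The pure logic of necessitation $\N$ is what remains of the modal logic $\mathbf K$ when the distribution axiom is dropped. It is due to Fitting, Marek, and Truszczy\'nski \cite{FMT}, who used it to study non-monotonic reasoning. They showed that it is characterized by finite $\N$-frames, which are structures with one accessibility relation for each formula.

The logic also arises in arithmetic. Kurahashi \cite{Kur} identified $\N$ as the provability logic of all provability predicates. He obtained similar results for the extensions of $\N$ by the schema $\Box\varphi\to\Box\Box\varphi$ and by the Rosser rule $\Ros$: $\neg\varphi/\neg\Box\varphi$. In each case the proof rests on the finite frame property.

Kurahashi and Sato \cite{KS} then considered the reduction axiom $\Ax_{m,n}$: $\Box^n\varphi\to\Box^m\varphi$ and its frame condition, $(m,n)$-accessibility. They proved that $\N$ with one schema $\Ax_{m,n}$ and the rule $\RosBox$: $\neg\Box\varphi/\neg\Box\Box\varphi$ is characterized by the finite $(m,n)$-accessible frames. For $X\subseteq\Nat^2$, let $\NA_X$ be $\N$ with all $\Ax_{m,n}$ for $(m,n)\in X$. Let $\NA_X^+$ and $\NRA_X$ be its extensions by $\RosBox$ and by $\Ros$. The following questions are posed in \cite[Section 7]{KS}.
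\begin{enumerate}
\item Does soundness for $X$-accessible frames hold for $\NA_X^+$?
\item Does completeness for these frames hold for $\NA_X$ or $\NA_X^+$?
\item Does completeness for serial $X$-accessible frames hold for $\NRA_X$?
\end{enumerate}
The later work known to us leaves these questions open. Kogure \cite{Kog} studied arithmetical completeness for one schema. Sato \cite{Sato} proved cut elimination and uniform Lyndon interpolation for one schema, and noted that the third question was unanswered even in that case. For extensions of $\N$ by closed axioms, the finite frame property is treated by Kurahashi and Noguchi \cite[Appendix]{KN}. Tominaga \cite{Tom} announced the NP-completeness of satisfiability for $\N$ and such extensions. The purpose of this paper is to answer the three questions for every $X$, and to find the correct logic whenever completeness fails.

In Section \ref{sec:NAX}, we divide the sets $X$ into three types and answer the first question affirmatively. In Section \ref{sec:adm}, we show that the answer to the second is negative in general. We describe the missing axioms $\Hx_{J,i}$, which have the form $\Box^i\varphi\to\bigvee_{j\in J}\Box^j\varphi$.

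In Sections \ref{sec:ffp} and \ref{sec:ffp2}, we prove our main result, Theorem \ref{thm:main}. It says that the logics of the frames are as in the following table, where $m,n\ge1$.
\begin{center}
\begin{tabular}{c|l|l|l}
type & $X$ contains & all frames & serial frames\\ \hline
I & no $(m,0)$ & $\NA_X^+$ & $\NRA_X$\\
II & some $(m,0)$ and some $(0,n)$ & $\NA_X^+$ & $\NRA_X$\\
III & some $(m,0)$ but no $(0,n)$ & $\NA_X^++\{\Hx_{J,i}\}$ & $\NRA_X+\Ax_{0,m}$
\end{tabular}
\end{center}
Moreover, every unprovable formula has a countermodel whose size is linear in its number of boxes. This strengthens \cite{KS} even for one schema, since the countermodels built there can be exponentially large.

In Section \ref{sec:cons}, we give necessary and sufficient conditions for the completeness of $\NA_X$, $\NA_X^+$ and $\NRA_X$. We also prove that all the logics in the table are finitely axiomatizable and coNP-complete. Section \ref{sec:future} lists some remaining problems.

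\section{Preliminaries}\label{sec:pre}

Formulae are built from propositional variables and $\bot$ by $\neg$, $\lor$ and $\Box$. The other connectives are abbreviations. We write $\Sub(\psi)$ for the set of subformulae of $\psi$, and $b(\psi)$ for the number of occurrences of $\Box$ in $\psi$. A \emph{root} is a formula that does not begin with $\Box$. Every formula is $\Box^k\chi$ for a unique $k\ge0$ and a unique root $\chi$.

A \emph{logic} is a set of formulae that contains the tautologies and is closed under modus ponens and $\Nec$: $\varphi/\Box\varphi$. The least logic is $\N$. If a logic $L$ does not prove $\varphi$, then some maximal $L$-consistent set omits $\varphi$.

\begin{definition}[\cite{FMT}]
An \emph{$\N$-frame}, or simply a \emph{frame}, is a non-empty set $W$ of worlds with a binary relation $\prec_\varphi$ for each formula $\varphi$. It is \emph{serial} if every world has a $\prec_\varphi$-successor for every $\varphi$. A \emph{model} is a frame with a valuation. Satisfaction is classical for the Boolean connectives, and
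\[
x\Vdash\Box\varphi\iff y\Vdash\varphi\text{ for all }y\text{ with }x\prec_\varphi y.
\]
A formula is \emph{valid} in a model if it holds at every world, and on a frame if it is valid in every model on that frame.
\end{definition}

Modus ponens and $\Nec$ preserve validity in any model, and $\Ros$ preserves validity in any model on a serial frame. It is convenient to group the relations of a frame into sequences.

\begin{definition}
A \emph{chain} on a set $D$ is a sequence $R=(R_k)_{k\in\Nat}$ of binary relations on $D$.
\begin{itemize}
\item For $k\le l$, we write $x\,R[l,k]\,z$ if there are $x_l,\dots,x_k$ with $x_l=x$, $x_k=z$, and $x_{j+1}R_jx_j$ for $k\le j<l$. When $k=0$, we call $(x_l,\dots,x_0)$ a \emph{path of length $l$}. Note that $R[k,k]$ is the identity.
\item $R$ is \emph{$X$-accessible} if $R[k+m,k]\subseteq R[k+n,k]$ for all $(m,n)\in X$ and all $k$.
\item The \emph{$\varphi$-chain} of a frame is given by $R_k={\prec_{\Box^k\varphi}}$. A frame is \emph{$X$-accessible} if all its $\varphi$-chains are.
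\end{itemize}
\end{definition}

This agrees with the definition in \cite{KS}. If $R$ is the $\varphi$-chain of a model, then by induction on $l$,
\begin{equation}\label{eq:box}
x\Vdash\Box^l\varphi\iff z\Vdash\varphi\text{ for all }z\text{ with }x\,R[l,0]\,z.
\end{equation}
To give a frame is to give one chain for each root, and the frame is $X$-accessible iff these chains are. The chain of identity relations is $X$-accessible and serial, and disjoint unions of chains preserve both properties. We therefore adopt the following convention: \emph{on worlds where we do not specify the chain of a root, it consists of identity relations}.

We recall the theorem that we shall extend. It is not used in our proofs.

\begin{theorem}[{\cite[Theorem 5.1]{KS}}]\label{thm:KS}
Let $X=\{(m,n)\}$. A formula is provable in $\NA_X^+$ iff it is valid on all $X$-accessible frames, iff it is valid on all finite ones.
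\end{theorem}

\section{The logics $\NA_X$, $\NA_X^+$ and $\NRA_X$}\label{sec:NAX}

From now on we fix $X\subseteq\Nat^2$. Pairs $(m,m)$ affect neither the logics nor the frames, so we assume that $X$ contains none. We say that $X$ has
\begin{itemize}
\item \emph{type I} if it contains no pair $(m,0)$;
\item \emph{type II} if it contains a pair $(m,0)$ and a pair $(0,n)$;
\item \emph{type III} if it contains a pair $(m,0)$ but no pair $(0,n)$.
\end{itemize}
In types II and III, let $\mu$ be the least $m$ with $(m,0)\in X$, and let $d$ be the greatest common divisor of the differences $n-m$ for $(m,n)\in X$. Thus $d$ divides $\mu$.

In every type, let $(m_0,n_0)$ be the lexicographically least pair in $X$ with $m_0<n_0$. If there is none, put $m_0=\infty$. So $X$ contains a pair $(0,n)$ iff $m_0=0$.

\begin{definition}
A \emph{step} is a pair $(k+m,k+n)$ with $(m,n)\in X$ and $k\in\Nat$. We say that $i$ \emph{reaches} $j$, and write $i\reach j$, if zero or more successive steps lead from $i$ to $j$. For $J\subseteq\Nat$, let $\gen J$ be the set of numbers reached from elements of $J$. We call $J$ \emph{closed} if $\gen J=J$.
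\end{definition}

Observe that $i\reach j$ implies $i+1\reach j+1$, and that $[0,j]$ is closed iff $j<m_0$.

\begin{lemma}\label{lem:reach}\leavevmode
\begin{enumerate}
\item If $i\reach j$, then $\NA_X\vdash\Box^j\varphi\to\Box^i\varphi$, and $R[k+i,k]\subseteq R[k+j,k]$ for every $X$-accessible chain $R$ and every $k$.
\item If $X$ has type II or III, $i\ge m_0$, and $i\equiv j\pmod d$, then $i\reach j$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. It suffices to treat a step $(l+m,l+n)$. The formula is an instance of $\Ax_{m,n}$. For the inclusion, write $R[k+l+m,k]$ as $R[k+l+m,k+l]$ followed by $R[k+l,k]$, and apply accessibility to the first factor.

2. The differences $n-m$ generate the finite group $d\mathbb Z/\mu\mathbb Z$, and hence generate it as a monoid. So $j-i$ is congruent modulo $\mu$ to the sum of the differences of a finite list of pairs from $X$. Starting at $i$, apply $(m_0,n_0)$ a large multiple of $\mu$ times, and then apply the pairs in the list. We arrive at a number above $j$ that is congruent to $j$ modulo $\mu$. Now descend by $(\mu,0)$.
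\end{proof}

By \eqref{eq:box}, $\NA_X$ is sound for $X$-accessible frames, and $\NRA_X$ is sound for the serial ones. The rule $\RosBox$ needs an argument.

\begin{theorem}[Soundness of $\NA_X^+$]\label{thm:sound}
The set of formulae valid on all $X$-accessible frames is closed under $\RosBox$. Hence it contains $\NA_X^+$.
\end{theorem}
\begin{proof}
Let $\chi$ be a root and $i\ge1$, and suppose that $\neg\Box^i\chi$ is valid on all $X$-accessible frames. Then $m_0=0$. Otherwise the one-point frame with empty relations would be $X$-accessible, and it satisfies $\Box^i\chi$.

Put $\sigma=\gen{[n_0,\infty)}$. This set is closed, and $l\in\sigma$ implies $l+1\in\sigma$. Let $R$ be any $X$-accessible chain. Each $R[k+n_0,k]$ contains the identity, so $R_l$ is serial for $l\ge n_0-1$. Thus $R[l,0]$ is serial for $l\ge n_0$, and so for all $l\in\sigma$ by Lemma \ref{lem:reach}(1). If $i\in\sigma$, then $R[i+1,0]$ is serial, and hence so is $R_i$. Applying this to $\chi$-chains, we see that $\neg\Box^{i+1}\chi$ is valid.

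It remains to exclude $i\notin\sigma$. In that case $X$ has type I, since in type II we have $\sigma=\Nat$ by Lemma \ref{lem:reach}(2). Let $W=\{x,f\}$. Put $F_l=W$ for $l\in\sigma$ and $F_l=\{f\}$ otherwise, and let the $\chi$-chain be $R_k=F_{k+1}\times W$. Then $R[l,k]=F_l\times W$ for $l>k$. The frame is $X$-accessible because $\sigma$ is closed and contains $k+n$ whenever $(0,n)\in X$. But $x\notin F_i$, so $x\Vdash\Box^i\chi$, a contradiction.
\end{proof}

In the presence of a pair $(m,0)$, seriality is itself an accessibility condition.

\begin{proposition}\label{prop:serial}
Let $X$ have type II or III. A frame is serial and $X$-accessible iff it is $(X\cup\{(0,\mu)\})$-accessible. In type II, every $X$-accessible frame is serial.
\end{proposition}
\begin{proof}
Let $R$ be $X$-accessible, so that each $R[k+\mu,k]$ is contained in the identity. If all $R_k$ are serial, then each $R[k+\mu,k]$ equals the identity. Conversely, suppose that each $R[k+\mu,k]$ is the identity. Then $R_{k+\mu}$ is serial and $R_k=R[k+\mu+1,k]=R_{k+\mu}$. The last assertion follows because $0\reach\mu$ in type II.
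\end{proof}

The next proposition is our tool for showing unprovability. The models in its proof validate the axioms, although their frames need not be $X$-accessible.

\begin{proposition}\label{prop:unprov}\leavevmode
\begin{enumerate}
\item If $J$ is finite and $\NRA_X\vdash\Box^ip\to\bigvee_{j\in J}\Box^jp$, then $i\in\gen J$.
\item If $\NA_X\vdash\neg\Box^i\bot$, then $0\reach i$.
\end{enumerate}
\end{proposition}
\begin{proof}
All instances of the axioms of $\NA_X$ are valid in a model if, for every world $y$ and root $\chi$, the set $\{l\mid y\nVdash\Box^l\chi\}$ is closed. For a root with the identity chain, this set is $\emptyset$ or $\Nat$.

1. Let $W=\{x,f,t\}$. Make $p$ false at $f$, true at $t$, and false at $x$ iff $0\in\gen J$. Let the $p$-chain be $R_k=\{(f,f),(t,t),(x,y_k)\}$, where $y_k=f$ if $k+1\in\gen J$ and $y_k=t$ otherwise. The sets for $p$ at $x,f,t$ are $\gen J,\Nat,\emptyset$. The frame is serial, so $\NRA_X$ is valid in the model. Evaluating the given formula at $x$ yields $i\in\gen J$.

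2. Let $W=\{x,f\}$. Let the $k$-th relation of the $\bot$-chain contain $(f,f)$, and also $(x,f)$ if $0\reach k+1$. The sets for $\bot$ at $x$ and $f$ are $\gen{\{0\}}$ and $\Nat$. So $\NA_X$ is valid in the model, and we evaluate at $x$ again.
\end{proof}

\section{Admissible sets and the logic $\NA_X^\sharp$}\label{sec:adm}

Two schemata can interact on frames in a way that the axioms do not reflect.

\begin{example}\label{ex:23}
Let $X=\{(2,0),(3,0)\}$. A path $(x_3,x_2,x_1,x_0)$ in an $X$-accessible chain has $x_3=x_0=x_2$. So $\Box^2p\to\Box^3p$ is valid on all $X$-accessible frames. Since $\gen{\{3\}}=\{0,1,3\}$, this formula is not provable even in $\NRA_X$.
\end{example}

We now describe all interactions of this kind. Until Definition \ref{def:logics}, \emph{$X$ has type III}. For $h\in\Nat\cup\{\infty\}$, the interval $[0,h]$ consists of the natural numbers at most $h$.

\begin{definition}
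Let $\sim_h$ be the least equivalence relation on $[0,h]$ such that:
\begin{itemize}
\item[(E1)] $k+m\sim_hk$ whenever $(m,0)\in X$ and $k+m\le h$;
\item[(E2)] $i\sim_hj$ whenever $(i,j)$ is a step with $\mu\le i\le h$ and $\mu\le j\le h$.
\end{itemize}
For non-empty $I\subseteq\Nat$, put $h(I)=\sup I$. We call $I$ a \emph{block} if $h(I)\ge\mu$ and $I$ is a union of $\sim_{h(I)}$-classes. A number \emph{reaches} $I$ if it reaches an element of $I$.

A set $\tau\subseteq\Nat$ is \emph{admissible} if it is closed and there is a family $\II$ of blocks contained in $\tau$ such that:
\begin{itemize}
\item[(B1)] every $i\in\tau$ with $i\ge\mu$ belongs to a member of $\II$;
\item[(B2)] no $i\in\tau$ reaches two distinct members of $\II$.
\end{itemize}
\end{definition}

The relation $\sim_h$ records the repetitions forced on a path of length $h$. A block records the positions at which one given world occurs on such a path.

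\begin{proposition}\label{prop:necessary}
Let $R$ be an $X$-accessible chain on $W$, let $x\in W$, and let $Z\subseteq W$. Then $\tau=\{l\mid x\,R[l,0]\,z\text{ for some }z\in Z\}$ is admissible.
\end{proposition}
\begin{proof}
The set $\tau$ is closed by Lemma \ref{lem:reach}(1). Every path is $\mu$-periodic, that is, $x_{k+\mu}=x_k$. If two paths $(x_l,\dots,x_0)$ and $(y_{l'},\dots,y_0)$ have $x_j=y_j$, then their \emph{splice} $(x_l,\dots,x_j,y_{j-1},\dots,y_0)$ at $j$ is also a path. We derive two facts about paths with $l,l'\ge\mu$.

\smallskip
\noindent(i) \emph{If $l=l'$ and $x_l=y_l$, then $x_0=y_0$.} By periodicity, $x_{l-\mu}=y_{l-\mu}$. The splice at $l-\mu$ agrees with the first path at the indices $l-\mu,\dots,l$. By periodicity it agrees with it everywhere, so $y_0=x_0$.

\smallskip
\noindent(ii) \emph{If $x_0=y_0$, then $x_k=y_k$ for $\mu\le k\le\min(l,l')$.} We have $x_\mu=y_\mu$. The splice at $\mu$ agrees with the second path at the indices $0,\dots,\mu$. Hence it agrees with it at every index up to $\min(l,l')$.

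\smallskip
For $z\in Z$, put
\[
B_z=\{l\ge\mu\mid x\,R[l,0]\,z\},\qquad I_z=B_z\cup\{l-\mu\mid l\in B_z\}.
\]
By Lemma \ref{lem:reach}(1), $I_z\subseteq\tau$ and $I_z\cap[\mu,\infty)=B_z$. Let $\II$ consist of the non-empty sets $I_z$. Then (B1) holds.

For (B2), we first show that $i\in I_z$ and $x\,R[i,0]\,z'$ imply $z'=z$. For $i\in B_z$, this is (i). If $i=l-\mu$ with $l\in B_z$, then $x\,R[l,i]\,x$ by periodicity. Thus $x\,R[l,0]\,z'$, and (i) applies again. Now let $j\in\tau$, and choose $z'$ with $x\,R[j,0]\,z'$. If $j$ reaches $i\in I_z$, then $x\,R[i,0]\,z'$, so $z=z'$. This proves (B2).

Finally, we show that a non-empty $I_z$ is a block. Let $(i,j)$ be a pair from (E1) or (E2) for $h=h(I_z)=\sup B_z$. Choose $l\in B_z$ with $l\ge i,j$, and a path $(x_l,\dots,x_0)$ from $x$ to $z$. For $\mu\le k\le l$, fact (ii) gives
\[
k\in I_z\iff x_k=x.
\]
The same equivalence holds if $k<\mu$ and $k+\mu\le l$, because then $k\in I_z$ iff $k+\mu\in B_z$, and $x_k=x_{k+\mu}$. In particular it holds for $k=i$ and $k=j$. So it suffices to show $x_i=x_j$. For (E1), this is accessibility. For (E2), $x_i\,R[i,0]\,z$ implies $x_i\,R[j,0]\,z$, and then $x_i=x_j$ by (ii).
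\end{proof}

Choose a finite $X_0\subseteq X$ whose differences have greatest common divisor $d$, and which contains $(\mu,0)$ and, if $m_0<\infty$, also $(m_0,n_0)$. Let $K$ be $2\mu$ plus the largest number occurring in $X_0$. A \emph{class} without further qualification is a residue class modulo $d$ in $\Nat$.

\begin{lemma}\label{lem:adm}\leavevmode
\begin{enumerate}
\item For $K\le h\le\infty$, the relation $\sim_h$ is congruence modulo $d$.
\item Every $J\subseteq\Nat$ has a least admissible superset $\overline J$. It is the union of the sets $\overline{J\cap C}$, where $C$ ranges over the classes.
\item Let $J$ be a finite subset of a class $C$, with largest element $j$. If $j\ge m_0$, then $\overline J=\gen J=C$. If $j<m_0$, then $\overline J\subseteq C\cap[0,j]$, with equality when $j\ge K$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Clearly $\sim_h$ is contained in congruence modulo $d$. By (E1), it contains congruence modulo $\mu$. By (E2), $k+m\sim_hk+n$ for $(m,n)\in X_0$ and $\mu\le k<2\mu$. So the induced relation on $\mathbb Z/\mu\mathbb Z$ identifies $r$ with $r+n-m$ for every $r$ and every $(m,n)\in X_0$. The claim follows.

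2. The set $\Nat$ and each class are admissible, with themselves as the only block. Let $(\tau_s)_s$ be a non-empty family of admissible sets, with families of blocks $\II_s$. Consider the intersections $I=\bigcap_sI_s$, where $I_s\in\II_s$, that have an element at least $\mu$. Each is a block, because $\sim_{h(I)}$ is contained in every $\sim_{h(I_s)}$. Conditions (B1) and (B2) are inherited, so $\bigcap_s\tau_s$ is admissible. Hence $\overline J$ exists, and $\overline{J\cap C}\subseteq C$.

Steps do not leave a class. So a union of admissible sets lying in distinct classes is admissible, as witnessed by the union of their families. This gives the second assertion.

3. The case $j\ge m_0$ follows from Lemma \ref{lem:reach}(2). If $j<m_0$, then $[0,j]$ is admissible, with one block if $j\ge\mu$ and none otherwise. Thus $\overline J\subseteq C\cap[0,j]$. If $j\ge K$, then any block containing $j$ contains $C\cap[0,j]$ by part 1.
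\end{proof}

For finite $X$, parts 2 and 3 allow us to compute $\overline J$ for finite $J$ by a finite search. We can now define our logics for all types.

\begin{definition}\label{def:logics}
If $X$ has type I or II, let $\NA_X^\sharp=\NA_X^+$ and $\NRA_X^\sharp=\NRA_X$. If $X$ has type III, let $\NRA_X^\sharp=\NRA_{X\cup\{(0,\mu)\}}$, and let $\NA_X^\sharp$ be $\NA_X^+$ with the additional schemata
\[
\Hx_{J,i}:\quad\Box^i\varphi\to\bigvee_{j\in J}\Box^j\varphi\qquad(J\text{ finite and non-empty},\ i\in\overline J).
\]
\end{definition}

\begin{theorem}[Soundness of $\NA_X^\sharp$ and $\NRA_X^\sharp$]\label{thm:sound2}
Every theorem of $\NA_X^\sharp$ is valid on all $X$-accessible frames. Every theorem of $\NRA_X^\sharp$ is valid on all serial $X$-accessible frames.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:sound} and Proposition \ref{prop:serial}, we only need to check $\Hx_{J,i}$. For a world $x$, the set $\{l\mid x\nVdash\Box^l\varphi\}$ is admissible, by \eqref{eq:box} and Proposition \ref{prop:necessary} with $Z=\{z\mid z\nVdash\varphi\}$. If it contains $J$, it therefore contains $i$.
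\end{proof}

Finitely many of the new schemata suffice.

\begin{proposition}\label{prop:finax}
Let $X$ have type III. All schemata $\Hx_{J,i}$, and all $\Ax_{m,n}$ with $(m,n)\in X$, are derivable over $\N$ from those $\Hx_{J,i}$ with $J\cup\{i\}\subseteq[0,K+d]$.
\end{proposition}
\begin{proof}
Write $j\Rightarrow i$ if the schema $\Box^i\varphi\to\Box^j\varphi$ is so derivable. This relation is transitive and is preserved by adding $1$ to both sides. By Lemma \ref{lem:adm}(3), we have $j\Rightarrow i$ whenever $K\le j\le K+d$, $i\le j$, and $i\equiv j\pmod d$. In particular $l+d\Rightarrow l$ for all $l\ge K$. It follows that
\begin{equation}\label{eq:down}
j\Rightarrow i\quad\text{whenever }j\ge K,\ i\le j,\text{ and }i\equiv j\pmod d.
\end{equation}

Consider $\Hx_{J,i}$. By Lemma \ref{lem:adm}(2), we may assume that $J\cup\{i\}$ lies in one class. Let $j=\max J$. If $j\ge m_0$, then $m_0\Rightarrow n_0$ gives $j\Rightarrow j+r(n_0-m_0)$ for every $r$, so $j\Rightarrow i$ by \eqref{eq:down}. If $j<m_0$, then $i\le j$. In this case \eqref{eq:down} applies when $j\ge K$, and $\Hx_{J,i}$ is one of the given schemata when $j<K$. Lastly, $\Ax_{m,n}$ is $\Hx_{\{m\},n}$.
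\end{proof}

\section{The finite frame property of $\NA_X^\sharp$ and $\NRA_X^\sharp$}\label{sec:ffp}

This section and the next are devoted to our main theorem. Put $c_X=2$ if $X$ has type I, and $c_X=\mu(\mu-1)$ otherwise.

\begin{theorem}\label{thm:main}
For every $X\subseteq\Nat^2$ and every formula $\psi$, the following are equivalent:
\begin{enumerate}
\item $\NA_X^\sharp\vdash\psi$.
\item $\psi$ is valid on all $X$-accessible frames.
\item $\psi$ is valid on all finite $X$-accessible frames.
\item $\psi$ is valid on all $X$-accessible frames with at most $c_X\,b(\psi)+1$ worlds.
\end{enumerate}
The same equivalences hold for $\NRA_X^\sharp$ and serial $X$-accessible frames.
\end{theorem}

The implication $(1\Rightarrow2)$ is Theorem \ref{thm:sound2}, and $(2\Rightarrow3\Rightarrow4)$ is trivial. We prove $(4\Rightarrow1)$ for type I here, and for types II and III in Section \ref{sec:ffp2}. In types I and II we use only the following property of a logic $L\supseteq\NA_X$:
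\begin{equation}\tag{$\dagger$}
\text{if }(0,n)\in X,\ l\ge n,\text{ and }L\vdash\neg\varphi,\text{ then }L\vdash\neg\Box^l\varphi.
\end{equation}
Both $\NA_X^+$ and $\NRA_X$ have it, by $\Ax_{0,n}$ and $\RosBox$.

The relations in the next proof are a variant of the canonical relation ``$\Box\varphi\notin\Gamma$ or $\varphi\in\Delta$'' used in \cite{Kur,KS}. The difference is that we add two special worlds for each root. They fill in the interior of every path that accessibility requires, whichever pair of $X$ requires it.

\begin{lemma}[$(4\Rightarrow1)$ of Theorem \ref{thm:main}, type I]\label{lem:I}
Let $X$ have type I, and let $L\supseteq\NA_X$ be a logic satisfying $(\dagger)$. If $L\nvdash\psi$, then $\psi$ fails on an $X$-accessible frame with at most $2b(\psi)+1$ worlds. If $L$ is closed under $\Ros$, the frame can be taken serial.
\end{lemma}
\begin{proof}
Each world $y$ will carry a maximal $L$-consistent set $\Gamma_y$ and a set $\Sigma_y\subseteq\Sub(\psi)$. We take a world $w$ with $\psi\notin\Gamma_w$ and $\Sigma_w=\Sub(\psi)$. For each root $\chi$ with $\Box\chi\in\Sub(\psi)$, we add
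\begin{itemize}
\item a world $f_\chi$ with $\chi\notin\Gamma_{f_\chi}$ and $\Sigma_{f_\chi}=\Sub(\chi)$, provided $L\nvdash\chi$;
\item a world $t_\chi$ with $\chi\in\Gamma_{t_\chi}$ and $\Sigma_{t_\chi}=\Sub(\chi)$, provided $L\nvdash\neg\chi$.
\end{itemize}
There are at most $2b(\psi)+1$ worlds. A variable $p$ is true at $y$ iff $p\in\Gamma_y$.

Fix such a root $\chi$. Let $D$ consist of the worlds $y$ with $\Box\chi\in\Sigma_y$, together with those of $f_\chi,t_\chi$ that exist. Put $\tau_{f_\chi}=\Nat$ and $\tau_{t_\chi}=\emptyset$. For the other $y\in D$, put $\tau_y=\{l\mid\Box^l\chi\notin\Gamma_y\}$. We use only the following properties of these latter sets.
\begin{itemize}
\item[(T1)] $\tau_y$ is closed.
\item[(T2)] For $l\le b(\psi)$, we have $l\in\tau_y$ iff $\Box^l\chi\notin\Gamma_y$.
\item[(T3)] If $f_\chi$ does not exist, then $\tau_y=\emptyset$.
\item[(T4)] If $t_\chi$ does not exist, then $[n,\infty)\subseteq\tau_y$ for each $(0,n)\in X$, and $\tau_y=\Nat$ in case $L$ is closed under $\Ros$.
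\end{itemize}
Here (T1) follows from Lemma \ref{lem:reach}(1), (T3) from $\Nec$, and (T4) from $(\dagger)$ and $\Ros$.

Let $F_l=\{y\in D\mid l\in\tau_y\}$. Let $T_l=D\setminus F_l$ if $t_\chi$ exists, and $T_l=\emptyset$ otherwise. Define the $\chi$-chain on $D$ by $R_k=(F_{k+1}\times D)\cup(D\times T_k)$. We claim that
\begin{equation}\label{eq:I}
R[l,k]=(F_l\times D)\cup(D\times T_k)\qquad(l>k).
\end{equation}
For $\subseteq$, note that every $R_j$-successor of a world outside $F_{j+1}$ lies in $T_j$, and so is outside $F_j$. For $\supseteq$, if $y\in F_l$, then $f_\chi$ exists by (T3), and we get from $y$ to any $z \in D$ by using $f_\chi$ at all intermediate positions. If $z\in T_k$, we use $t_\chi$ in the same way.

We check accessibility. For $(m,n)\in X$ with $m,n\ge1$, we have $F_{k+m}\subseteq F_{k+n}$ by (T1), and \eqref{eq:I} applies. For $(0,n)\in X$, we need $y\,R[k+n,k]\,y$ for all $y\in D$. If $t_\chi$ exists, then either $y\in F_k\subseteq F_{k+n}$ or $y\in T_k$. If it does not, then $F_{k+n}=D$ by (T4). There are no other pairs in type I. If $L$ is closed under $\Ros$, then $R_k$ is serial, because either $t_\chi\in T_k$ or $F_{k+1}=D$.

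We now show by induction on $\varphi$ that $y\Vdash\varphi$ iff $\varphi\in\Gamma_y$, whenever $\varphi\in\Sigma_y$. The only non-trivial case is $\varphi=\Box^l\chi$ with $\chi$ a root and $l\ge1$. Then $y\in D$. Every $z\in D$ has $\chi\in\Sigma_z$, so by the induction hypothesis $z\nVdash\chi$ iff $z\in F_0$. If $\varphi\notin\Gamma_y$, then $y\in F_l$, so $y\,R[l,0]\,f_\chi$ and $y\nVdash\varphi$. If $\varphi\in\Gamma_y$, then all $R[l,0]$-successors of $y$ lie in $T_0$, so $y\Vdash\varphi$. In particular, $w\nVdash\psi$.
\end{proof}

\begin{remark}
The linear order of growth is optimal for every $X$ of type I. Let $\theta_1,\dots,\theta_b$ be satisfiable, pairwise incompatible formulae without boxes. Any countermodel to $\bigvee_i\Box\neg\theta_i$ has at least $b$ worlds. One exists on a frame whose relations are all universal, and such a frame is serial and $X$-accessible.
\end{remark}

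\section{The finite frame property, continued}\label{sec:ffp2}

When $X$ contains a pair $(m,0)$, paths are periodic, and different worlds can no longer share their witnesses freely. As in \cite[Section 6]{KS}, we attach new worlds where they are needed. To keep the frame small, we evaluate each occurrence of a subformula at no more than one world.

Fix a logic $L$ and a formula $\psi$ with $L\nvdash\psi$, and put $b=b(\psi)$.

\begin{definition}
Let $\Gamma$ be a maximal $L$-consistent set and $\chi$ a root. A \emph{patch} for $(\Gamma,\chi)$ consists of a finite set $D$, a point $x\in D$, an $X$-accessible chain $R$ on $D$, and maximal $L$-consistent sets $\Gamma_z$ for $z\in D$ with $\Gamma_x=\Gamma$. For each $l$ with $1\le l\le b$, the set $S_l=\{z\mid x\,R[l,0]\,z\}$ must satisfy one of the following:
\begin{itemize}
\item[(P1)] $\Box^l\chi\in\Gamma$ and $S_l=\emptyset$;
\item[(P2)] $\Box^l\chi\in\Gamma$, and $S_l=\{z\}$ for some $z$ with $\chi\in\Gamma_z$;
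\item[(P3)] $\Box^l\chi\notin\Gamma$, and $\chi\notin\Gamma_z$ for some $z\in S_l$.
\end{itemize}
In cases (P2) and (P3) we fix such a $z$ and call it the \emph{witness} for $l$.
\end{definition}

\begin{lemma}\label{lem:glue}
If every pair $(\Gamma,\chi)$ has a patch with at most $c+1$ points, then $\psi$ fails on an $X$-accessible frame with at most $cb+1$ worlds.
\end{lemma}
\begin{proof}
Consider the syntax tree of $\psi$ in which each maximal string of boxes is contracted. Thus a node $\Box^l\chi$, with $\chi$ a root and $l\ge1$, has the single child $\chi$. We go down the tree, placing nodes at worlds. Each world $y$ carries a maximal $L$-consistent set $\Gamma_y$. We begin with one world $w$ with $\psi\notin\Gamma_w$, and place the top node there. Suppose a node has been placed at $y$.
\begin{itemize}
\item If it is a negation or a disjunction, place its children at $y$.
\item Suppose it is $\Box^l\chi$. Unless a patch for $\chi$ has already been attached at $y$, attach a patch for $(\Gamma_y,\chi)$ by identifying its point $x$ with $y$ and adding its other points as new worlds. We call this a \emph{$\chi$-patch}. Place the child at the witness for $l$ in this patch. In case (P1), discard the subtree below the node.
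\end{itemize}
At most $b$ patches are attached, so there are at most $cb+1$ worlds.

Let $z$ be a new world of a $\chi$-patch. A node placed at $z$ either has its parent placed at $z$, or is the formula $\chi$ placed at a witness of that patch. So only subformulae of $\chi$ are placed at $z$, and no $\chi$-patch is ever attached at $z$. It follows that distinct $\chi$-patches are disjoint. Let the $\chi$-chain be the union of the chains of the $\chi$-patches, with identity relations on the other worlds. The resulting frame is $X$-accessible. Make $p$ true at $y$ iff $p\in\Gamma_y$.

We show, by induction from the leaves, that a node $\varphi$ placed at $y$ satisfies $y\Vdash\varphi$ iff $\varphi\in\Gamma_y$. Atomic and Boolean nodes are immediate. For $\varphi=\Box^l\chi$, the $R[l,0]$-successors of $y$ in the $\chi$-chain form the set $S_l$ of the $\chi$-patch at $y$. In case (P1) there is nothing more to prove. In cases (P2) and (P3), apply \eqref{eq:box} and the induction hypothesis at the witness. Hence $w\nVdash\psi$.
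\end{proof}

\begin{lemma}[$(4\Rightarrow1)$ of Theorem \ref{thm:main}, type II]\label{lem:II}
Let $X$ have type II, and let $L\supseteq\NA_X$ be a logic satisfying $(\dagger)$. If $L\nvdash\psi$, then $\psi$ fails on a serial $X$-accessible frame with at most $(d-1)b(\psi)+1$ worlds.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:glue} and Proposition \ref{prop:serial}, it suffices to find a patch with $d$ points for each $(\Gamma,\chi)$. Let $D=\mathbb Z/d\mathbb Z$ and $x=0$, and let every $R_k$ be the map $r\mapsto r+1$. This chain is $X$-accessible, and $S_l=\{l\bmod d\}$.

By Lemma \ref{lem:reach}, whether $\Box^l\chi\in\Gamma$ depends only on $l\bmod d$. For $0<r<d$, choose $\Gamma_r$ so that $\chi\in\Gamma_r$ iff $\Box^r\chi\in\Gamma$. This is possible. Indeed, if $L\vdash\chi$, then $\Box^r\chi\in\Gamma$ by $\Nec$. If $L\vdash\neg\chi$, then $\Box^l\chi\notin\Gamma$ for all large $l$ by $(\dagger)$, and so $\Box^r\chi\notin\Gamma$. Now every $l$ satisfies (P2) or (P3).
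\end{proof}

Since $d-1\le\mu(\mu-1)$, this settles type II. By Proposition \ref{prop:serial}, it also settles the serial case of type III, because $X\cup\{(0,\mu)\}$ has type II and the same $\mu$. For the one remaining case we need a converse to Proposition \ref{prop:necessary}.

\begin{proposition}\label{prop:realize}
Let $X$ have type III and let $\tau$ be admissible. There are a set $D$ with at most $\mu(\mu-1)+1$ points, a point $x\in D$, and an $X$-accessible chain $R$ on $D$ such that for all $l\ge1$:
\begin{itemize}
\item[(a)] $x$ has an $R[l,0]$-successor iff $l\in\tau$;
\item[(b)] if $x\,R[l,0]\,x$, then $0\in\tau$.
\end{itemize}
\end{proposition}
\begin{proof}
If $\tau=\emptyset$, take one point and empty relations. Otherwise, let $\II$ witness admissibility. If $\tau\subseteq[0,\mu-1]$, this family is empty, and we use $\II=\{\{\max\tau\}\}$ instead. Note that $\sim_h$ is equality for $h<\mu$. So in all cases $\II$ is non-empty, (B1) and (B2) hold, and each $I\in\II$ is a union of classes of ${\sim_I}:={\sim_{h(I)}}$. Moreover, every $l\in\tau$ with $l<\mu$ satisfies $l\le h(I)$ for all $I\in\II$.

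\paragraph{Heights.}
We claim that if $h=h(I)$ is finite, then $h<m_0$. Otherwise a step leads from $h$ to some $h'>h$, and $h'\in\tau$. If $h<\mu$, this contradicts $h=\max\tau$. If $h\ge\mu$, then $h'$ belongs to a member of $\II$ other than $I$, and $h$ violates (B2). Consequently,
\begin{equation}\label{eq:height}
\text{if }i\le h(I)\text{ and }i\reach j,\text{ then }j\le h(I),\text{ and }i\sim_Ij\text{ in case }j\ge\mu.
\end{equation}
For $h(I)=\infty$, this follows from Lemma \ref{lem:adm}(1). For finite $h(I)$, all steps from $i$ to $j$ go downwards, so (E2) applies to each of them when $j\ge\mu$.

\paragraph{The points.}
Let $D$ consist of $x$ and all pairs $(I,A)$, where $I\in\II$ and $A$ is a $\sim_I$-class disjoint from $I$. By (E1), each $\sim_I$-class has an element below $\mu$. So each $I$ contributes at most $\mu-1$ pairs. The members of $\II$ are disjoint by (B2), so there are at most $\mu$ of them. This gives the bound on $D$.

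For $l\le h(I)$, put $w_I(l)=x$ if $l\in I$. Otherwise put $w_I(l)=(I,A)$, where $A$ is the $\sim_I$-class of $l$. Thus $i\sim_Ij$ implies $w_I(i)=w_I(j)$.

\paragraph{The relations.}
The sequences $w_I$ will be paths. We specify the set $Q(y,l)\subseteq\II$ of those paths that $y$ may enter from level $l$. For $y=(I,A)$, let $Q(y,l)=\{I\}$ if $l\in\gen A$, and $Q(y,l)=\emptyset$ otherwise. For the point $x$, let
\[
Q(x,l)=\begin{cases}
\emptyset&\text{if }l\notin\tau,\\
\{I\}&\text{if }l\in\tau\text{ and }l\text{ reaches }I\in\II,\\
\II&\text{if }l\in\tau\text{ and }l\text{ reaches no member of }\II.
\end{cases}
\]
This is well defined by (B2). We have the following properties.
\begin{itemize}
\item[(Q1)] $Q(w_I(l),l)=\{I\}$ for $l\le h(I)$.
\item[(Q2)] If $I\in Q(y,l)$, then $l\le h(I)$, and $y=w_I(l)$ in case $l\ge\mu$.
\item[(Q3)] $Q(y,i)\subseteq Q(y,j)$ for every step $(i,j)$.
\end{itemize}
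Property (Q1) is immediate. For $y\ne x$, (Q2) follows from \eqref{eq:height} and (Q3) is clear. Let $y=x$. In (Q2) we have $l\in\tau$, and the case $l<\mu$ was noted above. If $l\ge\mu$, then $l$ belongs to some $I'\in\II$ by (B1). So $Q(x,l)=\{I'\}$, whence $I=I'$ and $w_I(l)=x$. In (Q3) we may assume $i\in\tau$, so that $j\in\tau$. If $j$ reaches some $I\in\II$, then so does $i$, and both sets are $\{I\}$. Otherwise $Q(x,j)=\II$.

Define $y\,R_k\,z$ iff $z=w_I(k)$ for some $I\in Q(y,k+1)$. This makes sense by (Q2). By (Q1), a path that has entered $w_I$ can and must follow it. So by induction on $l-k$,
\begin{equation}\label{eq:III}
y\,R[l,k]\,z\iff z=w_I(k)\text{ for some }I\in Q(y,l)\qquad(l>k).
\end{equation}

\paragraph{Verification.}
For $(m,n)\in X$ with $m,n\ge1$, accessibility follows from \eqref{eq:III} and (Q3). Let $(m,0)\in X$ and $y\,R[k+m,k]\,z$. Then $z=w_I(k)$ for some $I\in Q(y,k+m)$. Since $m\ge\mu$, (Q2) and (E1) give $y=w_I(k+m)=w_I(k)=z$. There are no other pairs in type III.

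Statement (a) holds because $Q(x,l)\ne\emptyset$ iff $l\in\tau$. For (b), if $x=w_I(0)$, then $0\in I\subseteq\tau$.
\end{proof}

\begin{lemma}[$(4\Rightarrow1)$ of Theorem \ref{thm:main}, type III]\label{lem:III}
Let $X$ have type III. If $\NA_X^\sharp\nvdash\psi$, then $\psi$ fails on an $X$-accessible frame with at most $\mu(\mu-1)b(\psi)+1$ worlds.
\end{lemma}
\begin{proof}
Let $L=\NA_X^\sharp$. By Lemma \ref{lem:glue}, it suffices to find a patch of the right size for each $(\Gamma,\chi)$. Put $J=\{l\le b\mid\Box^l\chi\notin\Gamma\}$ and $\tau=\overline J$. By the axioms $\Hx_{J,i}$, we have $\Box^i\chi\notin\Gamma$ for all $i\in\tau$. In particular, $\tau\cap[0,b]=J$.

Take $D$, $x$ and $R$ from Proposition \ref{prop:realize}. If $\tau=\emptyset$, put $\Gamma_z=\Gamma$ for all $z$; then (P1) always holds. Otherwise $L\nvdash\chi$ by $\Nec$, and for each $z\ne x$ we choose $\Gamma_z$ omitting $\chi$. Let $1\le l\le b$. If $l\notin\tau$, then (P1) holds by (a). If $l\in\tau$, take $z\in S_l$. Either $z\ne x$, or $z=x$ and $0\in\tau$ by (b). In both cases $\chi\notin\Gamma_z$, so (P3) holds.
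\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\begin{remark}
Theorem 5.1 of \cite{KS} has one more equivalent clause, in which $(m,n)$-accessibility is required only at formulae $\rho$ with $\Box^m\rho\in\Sub(\psi)$. That clause does not extend to several schemata. Let $X=\{(1,3),(3,2)\}$ and $\psi=\Box\Box p\to\Box p$, which is provable in $\NA_X$. On $W=\{x,f\}$, let ${\prec_{\Box p}}=\{f\}\times W$ and let all other relations be universal. This frame meets the restricted condition for both pairs, but $\psi$ fails at $x$ when $p$ is false everywhere.
\end{remark}

\section{Completeness criteria and complexity}\label{sec:cons}

We now answer the second and third questions of the introduction. Completeness refers to $X$-accessible frames for $\NA_X$ and $\NA_X^+$, and to serial $X$-accessible frames for $\NRA_X$. By Theorem \ref{thm:main}, each of these logics has the finite frame property as soon as it is complete.

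\begin{theorem}\label{thm:criteria}\leavevmode
\begin{enumerate}
\item If $X$ has type I or II, then $\NA_X^+$ is complete. If $X$ has type III, then $\NA_X^+$ is complete iff every finite closed set is admissible, iff every closed subset of $[0,K+d]$ is admissible.
\item $\NA_X$ is complete iff $\NA_X^+$ is complete and $0\reach l$ implies $0\reach l+1$ for all $l\ge1$.
\item $\NRA_X$ is complete iff $X$ does not have type III.
\end{enumerate}
\end{theorem}
\begin{proof}
1. By Theorem \ref{thm:main}, only type III needs attention. Suppose that $\NA_X^+$ is complete and that $J$ is finite, closed and non-empty. For $i\in\overline J$, the schema $\Hx_{J,i}$ is provable in $\NA_X^+\subseteq\NRA_X$. So $i\in J$ by Proposition \ref{prop:unprov}(1). Thus $J=\overline J$ is admissible.

Conversely, suppose that every closed subset of $[0,K+d]$ is admissible. Let $J\subseteq[0,K+d]$ be non-empty and lie in one class. If $\max J\ge m_0$, then $\overline J=\gen J$ by Lemma \ref{lem:adm}(3). Otherwise $\gen J\subseteq[0,\max J]$ is admissible, and again $\overline J=\gen J$. By Lemma \ref{lem:adm}(2), this equality holds for all $J\subseteq[0,K+d]$. So the schemata of Proposition \ref{prop:finax} are provable in $\NA_X$, and $\NA_X^+=\NA_X^\sharp$.

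2. If $\NA_X$ is complete, then it equals $\NA_X^+$ by Theorem \ref{thm:sound}. If $0\reach l$ with $l\ge1$, it proves $\neg\Box^l\bot$, and hence $\neg\Box^{l+1}\bot$. So $0\reach l+1$ by Proposition \ref{prop:unprov}(2).

Conversely, the condition on $\reach$ implies that $\NA_X$ satisfies $(\dagger)$. In types I and II, completeness then follows from Lemmas \ref{lem:I} and \ref{lem:II}. In type III, the one-point frame with empty relations shows that $\NA_X$ proves no formula $\neg\Box\varphi$. Hence $\NA_X=\NA_X^+$.

3. Types I and II are covered by Theorem \ref{thm:main}. In type III, $\Box^\mu p\to p$ is valid on serial $X$-accessible frames by Proposition \ref{prop:serial}. Since $\gen{\{0\}}=\{0\}$, it is not provable in $\NRA_X$, by Proposition \ref{prop:unprov}(1).
\end{proof}

\begin{corollary}
Let $X=\{(m,n)\}$. Then $\NA_X^\sharp=\NA_X^+$. The logic $\NRA_X$ is complete, and has the finite frame property, if and only if $m=0$ or $n\ge1$.
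\end{corollary}
\begin{proof}
The set $X$ has type III exactly when $m\ge1$ and $n=0$. Then $\sim_h$ is congruence modulo $m$. A closed set is a union of initial segments of residue classes modulo $m$. Those segments that have an element at least $m$ are blocks witnessing admissibility. Now apply Theorem \ref{thm:criteria}.
\end{proof}

Thus Theorem \ref{thm:main} contains Theorem \ref{thm:KS}, and it settles the status of $\NRA_{\{(m,n)\}}$ left open in \cite{Sato}.

The formula missing in Example \ref{ex:23} is again a reduction axiom. In general, however, the disjunctions in $\Hx_{J,i}$ cannot be avoided.

\begin{proposition}
Let $X=\{(7,0),(4,1)\}$. The logic of $X$-accessible frames is not $\NA_Y$, $\NA_Y^+$ or $\NRA_Y$ for any $Y\subseteq\Nat^2$.
\end{proposition}
\begin{proof}
Here $\mu=7$. Let $\tau$ be an admissible set containing $7$ and $11$, and let $I$ be the member of its family that contains $11$. Then $4\in I$ by (E1). Since $7\reach4$, conditions (B1) and (B2) give $7\in I$. Then $10\in I$ by (E2). Hence
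\[
\theta=\Box^{10}p\to\Box^7p\lor\Box^{11}p
\]
is valid on all $X$-accessible frames.

On the other hand, $\tau_1=\{0,1,4,7\}$ and $\tau_2=\{1,2,4,5,8,11\}$ are admissible, with the single blocks $\{0,7\}$ and $\{1,4,8,11\}$ respectively. For $s=1,2$, take the chain of Proposition \ref{prop:realize} for $\tau_s$ as the $p$-chain. Make $p$ false everywhere, except at $x$ when $0\notin\tau_s$. Then $x\nVdash\Box^lp$ iff $l\in\tau_s$.

Suppose that $\NA_Y$ is valid on all $X$-accessible frames. These two models show that $\tau_1$ and $\tau_2$ are closed under the steps of $Y$. So is their union, which contains $7$ and $11$ but not $10$. By Proposition \ref{prop:unprov}(1) for $Y$, we get $\NRA_Y\nvdash\theta$.
\end{proof}

We turn to finite axiomatizability and complexity. We use Dickson's lemma: every subset of $\Nat^2$ has finitely many minimal elements in the componentwise order.

\begin{lemma}\label{lem:dickson}\leavevmode
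\begin{enumerate}
\item Some finite $X_1\subseteq X$ defines the same relation $\reach$ as $X$.
\item There are $c,e\ge1$ such that for all $b$, all $J\subseteq[0,b]$, and all $l>b+c$, we have $l\in\gen J$ iff $l+e\in\gen J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U=\{(i,j)\mid i<j\text{ and }i\reach j\}$. If $m_0=\infty$, then $U=\emptyset$ and part 2 is trivial. Otherwise put $e=n_0-m_0$. Every $(i,j)\in U$ has $i\ge m_0$, so
\begin{equation}\label{eq:dickson}
(i+k,\ j+k+re)\in U\qquad\text{for all }k,r\in\Nat.
\end{equation}
Apply Dickson's lemma to the pairs $(i,j-i)$, separately for each residue of $j-i$ modulo $e$. We obtain a finite $U_0\subseteq U$ such that every element of $U$ has the form \eqref{eq:dickson} with $(i,j)\in U_0$.

1. Finitely many pairs of $X$ yield $(m_0,n_0)$ and all of $U_0$, and hence all of $U$. The same argument for the converse of $X$ covers the pairs $i\reach j$ with $i>j$.

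2. Let $c$ be the largest number occurring in $U_0$, and let $l>b+c$. Then $l\ge m_0$, so $l\reach l+e$. Conversely, suppose $i'\in J$ and $i'\reach l+e$. Write $(i',l+e)$ in the form \eqref{eq:dickson} with $(i,j)\in U_0$. Then $j+k\le c+b<l$, so $r\ge1$. Replacing $r$ by $r-1$ gives $i'\reach l$.
\end{proof}

\begin{corollary}
For every $X\subseteq\Nat^2$, the logics $\NA_X^\sharp$ and $\NRA_X^\sharp$ are axiomatized by finitely many schemata together with their rules. Provability in each of them is coNP-complete.
\end{corollary}
\begin{proof}
Finite axiomatizability follows from Lemma \ref{lem:dickson}(1) and Proposition \ref{prop:finax}. Both logics are conservative over classical propositional logic, as the one-point identity frame shows. So they are coNP-hard.

For the upper bound, let $\psi$ be unprovable and $b=b(\psi)$. We claim that there are $c',e'\ge1$, depending only on $X$, such that our countermodel can be chosen with $R_{k+e'}=R_k$ for all $k\ge b+c'$ in the chain of every root.

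In Lemma \ref{lem:I}, consider a set $\tau_y$ to which (T1)--(T4) refer. If (T4) imposes a requirement on it, then it contains $[n_0,\infty)$ or equals $\Nat$, and we keep it. Otherwise we replace it by $\gen{\tau_y\cap[0,b]}$. This preserves (T1)--(T4), and the claim follows from Lemma \ref{lem:dickson}(2).

In Lemma \ref{lem:II}, the chains are constant. In Lemma \ref{lem:III}, every finite $h(I)$ is at most $b$: either $b<m_0$ and $\tau\subseteq[0,b]$, or $h(I)<m_0\le b$. By (Q1) and (Q2), for $k\ge b+\mu$ the relation $R_k$ of a patch is
\[
\{(w_I(k+1),w_I(k))\mid h(I)=\infty\}.
\]
It has period $\mu$ by (E1). This proves the claim.

Only roots $\chi$ with $\Box\chi\in\Sub(\psi)$ have non-identity chains. So the countermodel is described by at most $c_Xb+1$ worlds, the valuation of the variables of $\psi$, and the first $b+c'+e'$ relations in each of at most $b$ chains. Given such a description, it suffices to check accessibility for the pairs in $X_1$ and for $k<b+c'+e'$, by periodicity and Lemma \ref{lem:reach}(1). This takes polynomial time, as does checking seriality and the failure of $\psi$. Hence unprovability is in NP.
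\end{proof}

\section{Future work}\label{sec:future}

We have determined the logics of $X$-accessible frames and of serial $X$-accessible frames for every $X$. Our complexity bound is for fixed $X$, and the criterion of Theorem \ref{thm:criteria}(1), although decidable for finite $X$, involves a search over subsets. It is also natural to ask how far the results of \cite{Sato} and \cite{Kog} extend to several schemata.

\begin{problem}\leavevmode
\begin{enumerate}
\item Given a finite $X$ as input, how hard is it to decide whether $\NA_X^+$ is complete?
\item Does $\NA_X^\sharp$ have uniform Lyndon interpolation for every $X$?
\item For which $X$ is $\NA_X^\sharp$ or $\NRA_X^\sharp$ the provability logic of a provability predicate?
\end{enumerate}
\end{problem}

\end{document}
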